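\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\RR{\mathbb R}
\def\TT{\mathcal T}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\eps{\varepsilon}

\begin{document}
\title{Sharp rates of convergence in degenerate stochastic Lotka--Volterra food chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a persistent Lotka--Volterra food chain, with environmental noise on any nonempty set of species, converges in total variation to its invariant measure. Bena\"im, Bourquin and Nguyen proved an exponential rate when every species has intra-specific competition, and a polynomial upper bound otherwise.

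We show that there are three regimes, which can be read off from the coefficients. In the first, the distance is $t^{1-\theta+o(1)}$ with an explicit $\theta$. In the second, minus its logarithm has exact order $(\ln t)^2/\ln\ln t$, and we find the leading constant for all chains of at most four species. In the third, the distance is $O(e^{-c\sqrt t})$. It is exponentially small as soon as the apex predator has intra-specific competition, but a five-species example shows that the third regime is not always exponential.
\end{abstract}

\tableofcontents

\section{Introduction}

In a food chain of $n\ge2$ species, species $1$ is a prey and each species $i\ge2$ feeds on species $i-1$. We model the densities by
\begin{equation}\label{model}
dX_i=X_iF_i(X)\,dt+\sigma_iX_i\,dB_i,\qquad i=1,\dots,n,
\end{equation}
where $B=(B_1,\dots,B_n)$ is a standard Brownian motion and, with $x_{n+1}=0$,
\[
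F_i(x)=\begin{cases}a_{10}-a_{11}x_1-a_{12}x_2& i=1,\\
-a_{i0}+a_{i,i-1}x_{i-1}-a_{ii}x_i-a_{i,i+1}x_{i+1}& i\ge2.\end{cases}
\]
All coefficients are positive, except that the $\sigma_i$ and $a_{22},\dots,a_{nn}$ may vanish. We call species $i$ \emph{noisy} if $\sigma_i>0$ and \emph{limited} if $a_{ii}>0$.

Persistence criteria are due to Gard and Hallam \cite{GH} for deterministic chains and to Hening and Nguyen \cite{HN1,HN2} for stochastic ones. The closest work to ours is that of Bena\"im, Bourquin and Nguyen \cite{BBN}. Under the persistence condition, and if $\sigma_1>0$ or $\sigma_n>0$, they prove convergence in total variation to a unique interior invariant measure. Their rate is exponential if all species are limited. Otherwise it is $o(t^{1-q})$ for
\[
1<q<\min\{q_0,1+q_0/2\},\qquad q_0=1+2\min_{i\ge2}a_{i0}\big/\max_i\sigma_i^2 ,
\]
and no lower bound is given. Later work includes a polynomial upper bound for the Rosenzweig--MacArthur model \cite{BCS} and extinction results under weak boundedness conditions \cite{NN}. Exponential convergence has also been proved for non-degenerate systems with a Volterra--Lyapunov stable matrix \cite{RO}, a class in which every species is limited.

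Our purpose is to find the true rate, for every pattern of noise and competition. The mechanism is the following. An outbreak of size $R$ drives some species down to about $e^{-cR}$, and recovery then takes a time of order $R$. If the noise can sustain an outbreak of the apex predator, large outbreaks have polynomially small probability and the rate is polynomial. Otherwise a species can have a large outbreak only while a predator above it is recovering from the previous one. Outbreaks must then grow in stages. A stage has polynomially small probability and gains at most a logarithmic factor, which leads to the scale $(\ln t)^2/\ln\ln t$.

Some of our tools are borrowed. The functions $Z_k$ below are logarithms of persistence functions of the type used in \cite{GH}, and the biomass function $U$ is that of \cite{HN1,BBN}. Deducing a drift condition from the dynamics on the boundary is the method of \cite{B}; for drift conditions on subsampled chains see \cite{CF}. Bounding the distance from below by comparing tails follows Hairer \cite{H}, see also \cite{BM}.

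\paragraph*{Outline of contents} Section 2 defines the exponents and states the results. Section 3 checks that persistence holds wherever the noise acts. Section 4 proves the rates, and Section 5 treats the five-species example. Four technical proofs are given in the appendix (Section 6).

\section{Notations and results}

\subsection{Notations}

Let $\RR^n_{++}=(0,\infty)^n$. We write $(P_t)$ for the semi-group of \eqref{model}, $\LL$ for its formal generator, $Y_i=\ln X_i$ and $y_i=\ln x_i$. A function $f$ of the state evaluated at $X(t)$ is written $f(t)$. For a time interval $I$ we put
\[
J_k(I)=\int_IX_k(t)\,dt,\qquad J_0=J_{n+1}=0 .
\]
The letters $c,C$ denote positive constants that may change from line to line. They depend only on the coefficients and on parameters that have already been fixed. Finally,
\[
\varphi(t)=\frac{(\ln t)^2}{\ln\ln t}.
\]

\subsection{Preliminaries}

Let $r_1=a_{10}-\sigma_1^2/2$ and $r_i=a_{i0}+\sigma_i^2/2$ for $i\ge2$. We use two kinds of linear combinations of the equations $dY_i=(F_i(X)-\sigma_i^2/2)dt+\sigma_idB_i$.

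Define positive numbers by $\alpha_1=1$, $\beta_1=a_{11}$ and, for $k\ge2$,
\[
\alpha_k=\beta_{k-1}/a_{k,k-1},\qquad\beta_k=\alpha_{k-1}a_{k-1,k}+\alpha_ka_{kk}.
\]
Put $Z_k=-\sum_{i\le k}\alpha_iY_i$ and $\Delta_k=r_1-\sum_{i=2}^k\alpha_ir_i$. The terms in $X_1,\dots,X_{k-1}$ cancel, so that
\begin{equation}\label{Z}
dZ_k=\big(-\Delta_k+\beta_kX_k+\alpha_ka_{k,k+1}X_{k+1}\big)dt-\sum_{i\le k}\alpha_i\sigma_i\,dB_i .
\end{equation}
We have $\Delta_1>\dots>\Delta_n$. The persistence parameter of \cite{BBN} is $\widetilde\delta(n)=\Delta_n\prod_{i\ge2}a_{i,i-1}$, so the persistence condition is $\Delta_n>0$.

Next, for $1\le k\le n$, let
\[
\TT_k=\{j\le k:\ k-j\text{ is even and }a_{jj}=a_{j+2,j+2}=\dots=a_{kk}=0\}.
\]
Note that $1\notin\TT_k$, and that $\TT_k$ is empty if $k$ is limited. For $j\in\TT_k$, the \emph{block} $\{j,j+2,\dots,k\}$ carries a unique probability vector $\pi$ with $\pi_ia_{i,i+1}=\pi_{i+2}a_{i+2,i+1}$. With sums over the block, let
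\[
H_{j,k}=\sum\pi_iY_i,\qquad \bar r_{j,k}=\sum\pi_ir_i,\qquad W_{j,k}(t)=\sum\pi_i\sigma_iB_i(t)-\bar r_{j,k}\,t .
\]
The species lying between those of the block cancel:
\begin{equation}\label{H}
d(H_{j,k}-W_{j,k})=\big(\pi_ja_{j,j-1}X_{j-1}-\pi_ka_{k,k+1}X_{k+1}\big)dt .
\end{equation}
With the conventions $1/0=\min\emptyset=\infty$, our exponents are
\[
\theta_{j,k}=\frac{2\sum\pi_ir_i}{\sum\pi_i^2\sigma_i^2},\qquad
\theta_k=\min_{j\in\TT_k}\theta_{j,k},\qquad
\kappa=\min_{i:\,a_{ii}=0}\frac{2a_{i0}}{\sigma_i^2}.
\]
Thus $\theta_k<\infty$ if and only if $\TT_k$ contains a noisy species, and $\kappa=\infty$ if and only if all noisy species are limited. Since $\pi_i^2\le\pi_i$, we have $\theta_{j,k}\ge1+\kappa\ge q_0$.

\begin{examples}
If $a_{kk}=0$, then $\theta_{k,k}=1+2a_{k0}/\sigma_k^2$. If $a_{22}=a_{44}=0$, then
\[
\theta_4=\min\left\{1+\frac{2a_{40}}{\sigma_4^2},\
\frac{2(a_{43}+a_{23})(a_{43}r_2+a_{23}r_4)}{a_{43}^2\sigma_2^2+a_{23}^2\sigma_4^2}\right\}.
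\]
\end{examples}

\subsection{Main results}

\emph{Throughout the paper, $\Delta_n>0$ and at least one species is noisy.} We first record that the persistence theorem of \cite{BBN} needs no more than this.

\begin{proposition}\label{pers}
There is a unique invariant probability measure $\Pi$ on $\RR^n_{++}$, and it has a smooth density. For all $x\in\RR^n_{++}$,
\[
d_x(t):=\|P_t(x,\cdot)-\Pi\|_{TV}\longrightarrow0 .
\]
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
Let $x\in\RR^n_{++}$.
\begin{itemize}
\item[(a)] If $\theta_n<\infty$, then $d_x(t)=t^{\,1-\theta_n+o(1)}$.
\item[(b)] Suppose that $\theta_n=\infty$, $a_{nn}=0$ and $\theta_{n-1}<\infty$. Let $j$ be the highest noisy species in $\TT_{n-1}$. Then
\[
0<\frac\kappa2\le\liminf_{t\to\infty}\frac{-\ln d_x(t)}{\varphi(t)}
\le\limsup_{t\to\infty}\frac{-\ln d_x(t)}{\varphi(t)}\le\frac{\theta_{j,n-1}-1}2<\infty .
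\]
\item[(c)] In all other cases, $d_x(t)=O(e^{-c\sqrt t})$ for some $c>0$. If $a_{nn}>0$, or if all noisy species are limited, then $d_x(t)=O(e^{-ct})$.
\end{itemize}
\end{theorem}

The two bounds in (b) coincide when the minimum defining $\kappa$ is attained at $n-1$. This always happens if $n\le4$, since $n-1$ is then the only noisy species that is not limited. For the chains of \cite{GH,HN1}, the theorem reads as follows.

\begin{corollary}
Suppose that $a_{ii}=0$ for all $i\ge2$.
\begin{itemize}
\item[(a)] If some predator $i$ with $n-i$ even is noisy, then $-\ln d_x(t)\sim(\theta_n-1)\ln t$.
\item[(b)] If some predator is noisy, but none with $n-i$ even, then $-\ln d_x(t)$ has exact order $\varphi(t)$. For $n=3$ and $n=4$,
\[
-\ln d_x(t)\sim\frac{a_{n-1,0}}{\sigma_{n-1}^2}\,\frac{(\ln t)^2}{\ln\ln t}.
\]
\item[(c)] If no predator is noisy, the convergence is exponential.
\end{itemize}
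\end{corollary}

For $n\le4$, every chain in Theorem \ref{main}(c) satisfies one of the two conditions for an exponential rate. For longer chains the rate can be slower.

\begin{proposition}\label{example}
Let $n=5$, $a_{22}=a_{33}=a_{55}=0<a_{44}$ and $a_{34}<a_{54}$, and let the noisy species be $1,2,4$. This chain falls under Theorem \ref{main}(c), and
\[
\int d_x(t)\,\Pi(dx)\ge\exp\big(-t^{\gamma+o(1)}\big),\qquad\gamma=\frac{a_{34}+a_{54}}{2a_{54}}\in\Big(\frac12,1\Big).
\]
In particular, it is not geometrically ergodic.
\end{proposition}

\begin{remark}
Two questions are left open, both for $n\ge5$ only. One is the leading constant in (b) when the two bounds differ. The other is the exact order in (c) when neither condition for an exponential rate holds. Note that $\gamma$ above can be arbitrarily close to $1/2$.
\end{remark}

\section{Stochastic persistence}

\subsection{Some mathematical tools}

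We use the following results of \cite{BBN}, none of which depends on the position of the noise.

Equation \eqref{model} has global solutions on $\RR^n_+$ that are continuous in the initial condition. The process is Feller and the faces of $\RR^n_+$ are invariant (Proposition 3.1 and Lemma 3.7). Since $\Delta_n>0$, the invasion criterion holds and some interior point is accessible from all of $\RR^n_{++}$ (Proposition 3.8 and Corollary 3.10). Suppose that the strong H\"ormander condition holds everywhere in $\RR^n_{++}$. Then the conclusions of Proposition \ref{pers} hold (Theorem 3.5). Moreover, $(X(l))_{l\in\mathbb N}$ is irreducible and aperiodic, and compact subsets of $\RR^n_{++}$ are petite (Lemma 4.5).

Upper bounds will come from \cite[Theorem 2.1]{TT} and \cite[Chapter 15]{MT}, in the following form. Since $d_x$ is nonincreasing, integer times suffice.

\begin{theorem}\label{TT}
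Consider an irreducible aperiodic Markov chain with kernel $P$ and invariant probability $\Pi$. Let $\CC$ be a petite set with return time $\tau_\CC$.
\begin{itemize}
\item[(i)] Let $r>0$ be such that, for large $l$, $r(l)$ increases to $\infty$ and $\ln r(l)/l$ decreases to $0$. If $\sup_{x\in\CC}\E_x\sum_{l<\tau_\CC}r(l)<\infty$, then $r(l)\|P^l(x,\cdot)-\Pi\|_{TV}\to0$ for $x\in\CC$.
\item[(ii)] If $\sup_{x\in\CC}\E_xe^{c\tau_\CC}<\infty$, the convergence is exponential for $x\in\CC$.
\end{itemize}
\end{theorem}

\subsection{Proof of Proposition \ref{pers}}

Only the H\"ormander condition has to be checked. In the coordinates $y$, the noise fields are $\sigma_ke_k$ and the drift is a constant plus $\sum_ie^{y_i}\mathbf a_i$, where
\[
\mathbf a_i=-a_{i-1,i}e_{i-1}-a_{ii}e_i+a_{i+1,i}e_{i+1},\qquad e_0=e_{n+1}=0 .
\]
Let $\mathcal M$ be the $C^\infty$-module generated by the noise fields and their iterated brackets with the drift and with each other. It is stable under these brackets.

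Suppose that a constant field $w$ lies in $\mathcal M$. Bracketing the drift $m\ge1$ times with $w$ gives $\sum_iw_i^me^{y_i}\mathbf a_i\in\mathcal M$. By polynomial interpolation, $\mathbf a_i\in\mathcal M$ whenever $w_i$ is nonzero and differs from all other coordinates of $w$.

If $k$ is noisy, $w=e_k$ gives $\mathbf a_k\in\mathcal M$. For $i<n$, the only positive coordinate of $\mathbf a_i$ has index $i+1$. Hence $\mathbf a_k,\dots,\mathbf a_n\in\mathcal M$. If $i\ge2$ and $\mathbf a_i,\dots,\mathbf a_n\in\mathcal M$, then $w=\mathbf a_i$ and $m=1$ give $\mathbf a_{i-1}\in\mathcal M$. So $\mathcal M$ contains all the $\mathbf a_i$. They form a basis, because the linear part of the system \eqref{Z} is triangular with diagonal entries $\beta_k>0$. \qed

\section{Rate of convergence}

\subsection{General estimates}

Let $c_1=1$, $c_{i+1}=c_ia_{i,i+1}/a_{i+1,i}$, and
\[
U=1+\sum_ic_ix_i,\qquad Q_k=\sum_{i>k}c_ix_i\quad(1\le k<n),\qquad V=U+|y| .
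\]
With $4a=\min_{i\ge2}a_{i0}$, the predation terms cancel and
\begin{equation}\label{LU}
\LL U=a_{10}x_1-\sum_{i\ge2}a_{i0}c_ix_i-\sum_ia_{ii}c_ix_i^2\le C-4aU-c\sum_{i\text{ limited}}x_i^2 .
\end{equation}
The same cancellation and It\^o's formula give
\begin{equation}\label{logs}
d\ln U\le(C/U-4a)dt+dN,\qquad d\ln Q_k\le(CX_k-4a)dt+dN^k .
\end{equation}
Here $N$ and $N^k$ are the martingale parts. They satisfy $d\langle N^k\rangle\le C\,dt$ and
\begin{equation}\label{QV}
d\langle N\rangle\le C\sum_{i\text{ noisy}}\frac{X_i}U\,dt\le C\,dt .
\end{equation}
For $1\le q<1+\kappa$ we have $\LL U^q\le qU^{q-1}\big(\LL U+\frac{q-1}2\sum\sigma_i^2c_ix_i\big)\le C-cU^q$. Together with \eqref{logs} on a unit interval, this yields
\begin{equation}\label{mom}
\E_x\sup_{[t,t+1]}U^q\le C\big(1+e^{-ct}U^q(x)\big),\qquad1\le q<1+\kappa .
\end{equation}

We measure the noise on $[l,l+1]$ by the smallest integer $\eta_l\ge1$ with these two properties:
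\begin{itemize}
\item the oscillations of $B$ and $N$ on $[l,l+1]$ are at most $\eta_l$;
\item $|N(v)-N(u)|\le a$ whenever $l\le u\le v\le l+1$ and $\langle N\rangle_v-\langle N\rangle_u\le1/\eta_l$.
\end{itemize}
Write $N$ as a time-changed Brownian motion and cover the range of the clock by $Cm$ intervals of length $2/m$. This gives, whatever the state at time $l$,
\begin{equation}\label{eta}
\P(\eta_l>m\mid\mathcal F_l)\le Ce^{-cm}.
\end{equation}
For an interval $I=[i,i']$ with integer endpoints $i<i'$, and for arbitrary $u\le v$, let
\[
\Gamma(I)=\ln U(i)+\sum_{i\le l<i'}\eta_l,\qquad\eta(I)=\max_{i\le l<i'}\eta_l,\qquad
G[u,v]=1+v-u+\sum_{k\text{ noisy}}J_k[u,v].
\]
The next lemma holds path by path. It is proved in Appendix \ref{A1}.

\begin{lemma}\label{path}
Let $I=[i,i']$ be as above.
\begin{itemize}
\item[(i)] If $s$ is limited, then $J_s(I)\le C\Gamma(I)$.
\item[(ii)] If $k<n$ and $[u,v]\subset I$, then $J_k[u,v]\le C\big(\Gamma(I)+Y_{k+1}(u)^-+J_{k+2}[u,v]\big)$.
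\item[(iii)] $U(t)\le C\big(U(i)+\eta(I)G[i,t]\big)$ for $t\in I$, and $\int_IU\le C\big(U(i)+\eta(I)G(I)\big)$.
\end{itemize}
\end{lemma}

If $k\notin\TT_n$, the sequence $k,k+2,\dots$ meets a limited species or $n+1$. Iterating (ii) and using (i), we obtain
\begin{equation}\label{G}
G(I)\le\begin{cases}C\big(\Gamma(I)+|Y(i)|+J_n(I)\big)&\text{always},\\
C\big(\Gamma(I)+|Y(i)|\big)&\text{if }\theta_n=\infty .\end{cases}
\end{equation}

\subsection{A drift condition along cycles}

Fix the starting point $x_0$ of Theorem \ref{main}, and let $K=\{x\in\RR^n_{++}:U(x)\le u_0\}$. We take $u_0$ large, so that $x_0\in K$, $\Pi(K)>0$ and $P_1U\le\rho U$ off $K$ for some $\rho<1$. Then
\begin{equation}\label{ret}
\P_x\big(X(0),\dots,X(l)\notin K\big)\le\rho^lU(x).
\end{equation}
Let $D=Z_n+C$, with $C$ such that $D\ge1$ on $K$. On $K$ we have $cV\le D\le CV$.

Given an integer $T\ge1$, let $\tau_0=0$ and let $\tau_{m+1}$ be the first integer $l\ge\tau_m+T$ with $X(l)\in K$. We call $[\tau_m,\tau_{m+1}]$ a \emph{cycle}, and put
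\[
D_m=D(\tau_m),\qquad\Gamma_m=\Gamma([\tau_m,\tau_{m+1}]),\qquad\Xi=\Gamma_0+\sup_{[0,\tau_1]}U+\int_0^{\tau_1}U .
\]
By \eqref{ret}, $\tau_1$ has an exponential tail. Hence, uniformly in $x\in K$,
\begin{equation}\label{cyc}
\P_x(\Gamma_0>z)\le Ce^{-cz},\qquad\E_x\Xi^q\le C\quad(1\le q<1+\kappa).
\end{equation}
The first bound uses \eqref{eta}. The second follows from \eqref{mom} by applying H\"older's inequality to each term of $\sum_l\mathbf 1_{\{\tau_1>l\}}\sup_{[l,l+1]}U$. From \eqref{Z} and the equations for $Y$,
\begin{equation}\label{inc}
|D_1-D_0|\le C\big(J_n[0,\tau_1]+\Gamma_0\big)\le C\Xi,\qquad\sup_{[0,\tau_1]}V\le V(x)+C\Xi .
\end{equation}

\begin{lemma}\label{drift}
There are $T$ and $R_0$ such that $\E_x(D_1-D_0)\le-1$ if $x\in K$ and $D(x)>R_0$.
\end{lemma}

\begin{proof}
By \eqref{Z}, $\E_x(D_1-D_0)\le\beta_n\E_xJ_n[0,\tau_1]-\Delta_nT$. The contraction of $U$ off $K$ gives $\E_xJ_n[T,\tau_1]\le C\E_xU(T)\le C$, with $C$ independent of $T$.

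By \eqref{mom}, $x\mapsto\E_xJ_n[0,T]$ is continuous on the compact closure of $K$ in $\RR^n_+$. It vanishes if $x_n=0$. If $x_k=0$ for some $k<n$, then $\E_xQ_k(t)\le u_0e^{-4at}$. So on the boundary this function is bounded independently of $T$. Points of $K$ with large $D$ are close to the boundary. It remains to choose $T$ large, and then $R_0$.
\end{proof}

Fix this $T$. Let $\CC=\{x\in K:D(x)\le R_0\}$ and $\nu=\min\{m\ge1:D_m\le R_0\}$. We are free to increase $R_0$, and we assume that $x_0\in\CC$ and $\Pi(\CC)>0$. The set $\CC$ is compact in $\RR^n_{++}$. Since $\tau_\CC\le\tau_\nu$, \eqref{cyc} gives
\begin{equation}\label{nu}
\P_x(\tau_\CC>Cm)\le\P_x(\nu>m)+e^{-cm},\qquad x\in\CC .
\end{equation}

\begin{lemma}\label{crit}
Let $f\ge1$ be nondecreasing on $[1,\infty)$ and equal, for large $R$, to $R^\theta$ with $\theta>1$ or to $e^{\gamma\varphi(R)}$ with $\gamma>0$. Suppose that $\E_xf(D_1)$ is bounded on each set $K\cap\{D\le R\}$, and that
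\begin{equation}\label{tail}
\E_x\big[f(D_1);\,D_1>R+R/\ln^2R\big]=o\big(f(R)/R\big)\quad\text{as }R=D(x)\to\infty,\ x\in K .
\end{equation}
Then $\E_xf(D_1)\le f(D(x))+C$ on $K$, and $d_{x_0}(t)\le t\,f(t)^{-1+o(1)}$.
\end{lemma}

\begin{proof}
For large $R$ we have $f'(R)\ge f(R)/R$ and, when $|h|\le R/\ln^2R$,
\[
f(R+h)\le f(R)+f'(R)h+Cf(R)(\ln R)^2h^2/R^2 .
\]
Take $h=D_1-D_0$, which has a bounded moment of some order $q\in(1,2)$. On the event $|h|\le R/\ln^2R$, the integral of $h$ is at most $-1+o(1)$ and that of $h^2$ is $O(R^{2-q})$. Using also \eqref{tail} and the monotonicity of $f$, and increasing $R_0$, we get
\[
\E_xf(D_1)\le\big(1-1/(2R)\big)f(R),\qquad R=D(x)>R_0 .
\]
This proves the first assertion. It also shows that
\[
f(D_{m\wedge\nu})\prod_{1\le i<m\wedge\nu}\big(1-1/(2D_i)\big)^{-1},\qquad m\ge1,
\]
is a supermartingale, with bounded mean for $x\in\CC$. If $\nu>m$, then either some $D_i$ with $1\le i\le m$ exceeds $m^{1-\eps}$, or the product exceeds $e^{m^\eps/4}$. The maximal inequality gives $\P_x(\nu>m)\le C/f(m^{1-\eps})$. By \eqref{nu}, Theorem \ref{TT} applies with $r(l)=f(l)^{1-3\eps}/l$, for every small $\eps>0$.
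\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

The upper bound rests on the following large deviation estimate, proved in Appendix \ref{A2}.

\begin{proposition}\label{LD}
Suppose that $\theta_n<\infty$, and let $\delta,A>0$ and $0<\zeta<\theta_n\delta$. For $R$ large and all $x$ with $V(x)\le R$,
\[
\P_x\Big(\sup_{[0,A\ln R]}U\ge R^{1+\delta}\Big)\le R^{-\zeta}.
\]
\end{proposition}

\paragraph{Upper bound.} Fix $1<\theta<\theta'<\theta_n$ and $1<q<1+\kappa$. Choose $\delta>0$ with
\[
\theta(1+\delta)<\theta',\qquad\theta(1+\delta)^2-q<\theta-1 .
\]
Let $R$ be large, $x\in K$ and $D(x)\le R$. Put $R_m=R^{(1+\delta)^m}$ for $m\ge1$, and $V^*=\sup_{[0,\tau_1]}V$. By \eqref{cyc} and \eqref{inc}, $\P_x(V^*\ge R_1)\le CR^{-q}$.

Apply the strong Markov property when $V$ first reaches $R_m$. By \eqref{mom} and \eqref{ret}, the rest of the cycle lasts longer than $A\ln R_m$ with probability at most $CR_m^{1-cA}$. Choose $\delta'<\delta$ with $\theta_n\delta'>\theta'\delta$. For $V$ to reach $R_{m+1}$ within time $A\ln R_m$, either $U$ must reach $R_m^{1+\delta'}$ or $B$ must oscillate by more than $R_m$. For $A$ large, Proposition \ref{LD} therefore gives
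\[
\P_x(V^*\ge R_{m+1})\le(R_{m+1}/R_m)^{-\theta'}\,\P_x(V^*\ge R_m).
\]
Consequently,
\[
\E_x\big[(V^*)^\theta;V^*\ge R_1\big]\le CR^{-q}\sum_{m\ge1}R_m^{\theta(1+\delta)}(R_m/R_1)^{-\theta'}
\le CR^{\theta(1+\delta)^2-q}=o(R^{\theta-1}).
\]
Since $D_1\le CV^*$, the function $\E_xD_1^\theta$ is bounded on $K\cap\{D\le R\}$. The event $\{V^*<R_1\}$ contributes at most $CR_1^\theta(R/\ln^2R)^{-q}=o(R^{\theta-1})$ to \eqref{tail}. So Lemma \ref{crit} applies with $f(R)=R^\theta$, and we let $\theta\uparrow\theta_n$.

\paragraph{Lower bound.} Let $Z^*=\max_kZ_k$. Choose $j$ with $\theta_{j,n}=\theta_n$, and let $t_z=1+\ln z/\bar r_{j,n}$. By the Gaussian tail estimate, the event
\[
W_{j,n}\ge\ln z\ \text{ on }[t_z-1,t_z],\qquad\sup_{[0,z]}|B|\le z^{3/4}
\]
has probability at least $z^{-\theta_n-o(1)}$. Suppose that it occurs and that $X(0)\in\CC$. By \eqref{H}, $H_{j,n}\ge\ln z-C$ on a unit interval, so $J_k[0,t_z]\ge cz$ for some $k$. By \eqref{Z}, there is $\eps_0>0$ such that $Z^*\ge\eps_0z$ throughout $[t_z,\eps_0z]$.

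For the stationary process, the event $\{X(0)\in\CC,\ Z^*\ge\eps_0z\text{ on }[t_z,\eps_0z]\}$ thus has probability at least $z^{-\theta_n-o(1)}$. Consider its time shifts by the multiples of $t_z$ in $[0,\eps_0z-t_z]$. They are disjoint for large $z$, since $Z^*$ is bounded on $\CC$, and each implies $Z^*(\eps_0z)\ge\eps_0z$. Hence
\begin{equation}\label{pitail}
\Pi(Z^*\ge z)\ge z^{1-\theta_n-o(1)} .
\end{equation}

On the other hand, if $t\in[\tau_m,\tau_{m+1}]$, then $m\le t$ and \eqref{Z} gives $Z^*(t)\le C(D_{m+1}+\Gamma_m)$. For $1<\theta<\theta_n$, the sequence $D_m^\theta-Cm$ is a supermartingale by Lemma \ref{crit}. Optional stopping and \eqref{cyc} give
\[
\P_{x_0}(Z^*(t)\ge z)\le Ctz^{-\theta},\qquad t\ge1 .
\]
For $z=t^{1+\eps}$ and $\theta_n-\theta<\eps/(1+\eps)$, this is negligible compared with \eqref{pitail}. So $d_{x_0}(t)\ge t^{(1+\eps)(1-\theta_n)-o(1)}$ for every $\eps>0$. \qed

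\subsection{Proof of Theorem \ref{main}(b)}

\paragraph{Upper bound on the distance.} Let $0<\gamma<\kappa/2$ and $f(R)=e^{\gamma\varphi(R)}$ for large $R$. Choose $q<1+\kappa$ and $\eps>0$ with $2\gamma(1+\eps)<q-1$. Let $x\in K$ and $R=D(x)$. Since $\theta_n=\infty$, Lemma \ref{path}(iii), \eqref{G} and \eqref{inc} give $D_1\le C\Gamma_0(R+\Gamma_0)$. Hence
\begin{equation}\label{jump}
\P_x(D_1>\omega R)\le C\exp\big(-c\min\{\omega,\sqrt{\omega R}\}\big),\qquad\omega\ge1 .
\end{equation}
This gives the boundedness required in Lemma \ref{crit}.

To check \eqref{tail}, put $\omega_0=(\ln R)^{1+\eps}$. We have
\[
f(\omega_0R)/f(R)=R^{2\gamma(1+\eps)+o(1)},\qquad\P_x(D_1>R+R/\ln^2R)\le R^{-q+o(1)} .
\]
So the event $\{D_1\le\omega_0R\}$ contributes $o(f(R)/R)$. Uniformly in $\omega\ge\omega_0$,
\[
\ln\frac{f(2\omega R)}{f(R)}\le C\ln\omega\,\ln(\omega R)=o\big(\min\{\omega,\sqrt{\omega R}\}\big).
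\]
Summing \eqref{jump} over $\omega=2^i\omega_0$ shows that the complementary event also contributes $o(f(R)/R)$. Lemma \ref{crit} now gives the bound on the lower limit.

\paragraph{Lower bound on the distance.} Let $\theta=\theta_{j,n-1}$, fix $\eps\in(0,1/2)$, and put
\[
E_R=K\cap\{Z_n\ge R(\ln R)^{1-\eps}\}.
\]
For $\eps_0,\eps_1>0$, let $O=\{x\in\RR^n_+:x_1,\dots,x_{n-1}>\eps_0,\ U<1/\eps_0\}$, and let $O_R$ be the set of $x\in O\cap\RR^n_{++}$ with $y_n\le-\eps_1R$. The next lemma is proved in Appendix \ref{A3}.

\begin{lemma}\label{burst}
Uniformly in $x\in O_R$, the process hits $E_R$ by time $\ln^2R$ with probability at least $p_R=R^{-\theta-o(1)}$.
\end{lemma}

We show that there is time for about $R$ attempts.

\begin{lemma}\label{step}
Uniformly in $x\in K$ with $Z_n(x)=R$, the process hits $E_R$ by time $CR$ with probability at least $R^{1-\theta-o(1)}$.
\end{lemma}

\begin{proof}
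Choose $\Delta_n<\Delta<\Delta_{n-1}$ and let $t_R=R/\Delta$. We have $Z_{n-1}(x)\le R+C$, and $\E_xZ_{n-1}(t_R)\ge-C$ by \eqref{mom}. So \eqref{Z} gives $\E_x(J_{n-1}+J_n)[0,t_R]\ge ct_R$.

By \eqref{mom}, the measures $\mu_{x,R}=t_R^{-1}\int_0^{t_R}P_t(x,\cdot)dt$ are tight on $\RR^n_+$ and integrate $U$ uniformly. By the Feller property, any limit point $\mu$ as $R\to\infty$ is invariant. It satisfies $\int(x_{n-1}+x_n)d\mu>0$. On the invariant set $\{x_k=0\}$ we have $\E Q_k(t)\to0$, so $\mu(x_k=0,Q_k>0)=0$. Therefore $\mu(x_1\cdots x_{n-1}>0)>0$.

It follows that there is $\eps_0>0$ with $\mu_{x,R}(O)\ge\eps_0$ for all large $R$ and all $x$ as in the statement. Otherwise, by the portmanteau theorem, some limit point would give no mass to any of the open sets $O$.

By \eqref{Z} and $\Delta_n<\Delta$, we have $Z_n\ge cR$ throughout $[0,t_R]$ with probability $1-o(1)$. Since $Z_{n-1}$ is bounded on $O$ and $\alpha_nY_n=Z_{n-1}-Z_n$, for $\eps_1$ small we get
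\[
\int_0^{t_R}\P_x(X(t)\in O_R)\,dt\ge cR .
\]
Let $S$ be the hitting time of $E_R$ and $p=\P_x(S\le t_R+\ln^2R)$. For $t\le t_R$, Lemma \ref{burst} gives
\[
\P_x(t<S\le t+\ln^2R)\ge p_R\big(\P_x(X(t)\in O_R)-p\big).
\]
Integrating, $p\ln^2R\ge p_R(cR-t_Rp)$. Since $\theta>1$, we have $p_Rt_R\to0$, and the lemma follows.
\end{proof}

For any $R_*$, the set $K\cap\{Z_n\ge R_*\}$ is reached with positive probability from every point. Indeed, by Girsanov's theorem we may add the drift $-A\alpha_i\sigma_i$ to each $B_i$ on a finite time interval. This preserves the inequality in \eqref{LU}, so, $u_0$ being large, $X(t)\in K$ with probability at least $1/2$ for large $t$. For $A$ large it also makes $Z_n(t)\to\infty$, by \eqref{Z}.

Fix $R_*$ large and, starting from this set, apply Lemma \ref{step} repeatedly until $Z_n\ge z$. A step from level $R<z$ succeeds with probability at least $R^{-(\theta-1+\eps)}$. It increases $\varphi(Z_n)$ by at least $(2-4\eps)\ln R$. By backward induction on the level, all steps succeed with probability at least
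\[
\exp\Big(-(\theta-1+\eps)\Big[\frac{\varphi(z)}{2-4\eps}+\ln z\Big]\Big).
\]
The levels at least double, so the total time is at most $Cz$. By \eqref{Z}, $Z_n$ then stays above $z/2$ for a unit of time with probability at least $1/2$. Now compute the expected time that the stationary process spends in $\{Z_n\ge z/2\}$ during $[0,Cz+1]$. Since $\eps$ is arbitrary, we obtain
\begin{equation}\label{pitail2}
\Pi(Z_n\ge z)\ge\exp\Big(-\Big(\frac{\theta-1}2+o(1)\Big)\varphi(z)\Big).
\end{equation}

Finally, start from $x_0$ and let $I=[0,\lceil t\rceil]$. By \eqref{eta}, $\eta(I)\le t^{\eps/3}$ outside an event of probability $Ct\exp(-ct^{\eps/3})$. In that case Lemma \ref{path}(iii), \eqref{G} and \eqref{Z} give $Z_n(t)\le Ct^{1+2\eps/3}$. We compare this with \eqref{pitail2} at $z=t^{1+\eps}$ and let $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{main}(c)}

\paragraph{Exponential cases.} If $a_{nn}>0$, then $J_n[0,\tau_1]\le C\Gamma_0$ by Lemma \ref{path}(i). If all noisy species are limited, let $\widetilde N$ be the martingale part of $U$. By \eqref{LU},
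\[
4a\int_0^{\tau_1}U\le u_0+C\tau_1+\sup_t\big(\widetilde N(t)-c\langle\widetilde N\rangle_t\big),
\]
and the supremum has an exponential tail. In both cases $|D_1-D_0|$ has an exponential moment that is bounded on $K$. Lemma \ref{drift} then gives $\E_xe^{\eps(D_1-D_0)}\le1-\eps/2$ on $K\setminus\CC$, for small $\eps$. So $\nu$ has an exponential tail, uniformly on $\CC$. We conclude by \eqref{nu} and Theorem \ref{TT}.

\paragraph{The remaining case.} Here $a_{nn}=0$ and $\theta_n=\theta_{n-1}=\infty$. A \emph{run} of length $\ell$ is a union $I$ of $\ell$ consecutive cycles. Call it \emph{heavy} if $\Gamma(I)>A\ell$, or if some $N^k$ oscillates on $I$ by more than $a|I|$. We have $|I|\ge\ell$. By \eqref{cyc} and the exponential martingale inequality, we can fix $A$ so that a run of length $\ell$ is heavy with probability at most $Ce^{-c\ell}$, given the past at its start.

Let $\eps=\Delta_n/(4\beta_n)$. The following lemma is proved in Appendix \ref{A4}.

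\begin{lemma}\label{back}
There are an integer $b\ge2$ and a constant $C_0$ with the following property. Let $m\ge b^n\ell$ and $I_0=[\tau_{m-\ell},\tau_m]$. Suppose that no run of length greater than $\ell$ ending at $\tau_m$ is heavy, and that $X_n\ge\eps$ somewhere in $I_0$. Then $J_n(I_0)\le C_0\ell^2$ and $D_m\le e^{C_0\ell}$.
\end{lemma}

We will choose $\delta$ small, then an integer $L$ large, then $R_0\ge e^{C_0L}$. Let $x\in\CC$, let $M$ be large, and suppose that $\nu>M$. After discarding an event of probability at most $Ce^{-c\sqrt M}$, we may assume two things. First, no run longer than $\delta\sqrt M$ in $[0,\tau_M]$ is heavy. Second, by \eqref{Z} and $D_M\ge D_0$,
\begin{equation}\label{much}
J_n[0,\tau_M]\ge\beta_n^{-1}\big(\Delta_n\tau_M-C|B(\tau_M)|\big)\ge3\eps\tau_M .
\end{equation}

Partition $[0,\tau_M]$ from the right, as follows. At $\tau_m$, remove the longest heavy run ending there if its length exceeds $L$, and otherwise remove the run of length $L$. Stop when $m<b^n\delta\sqrt M$.

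What remains lies in an initial run that is not heavy and has $\Gamma\le C\delta\sqrt M$. By Lemma \ref{path}(iii) and \eqref{G}, its contribution to $J_n$ is at most $C\Gamma(\Gamma+R_0)$. This is at most $\eps M$ for $\delta$ small and $M$ large.

On a removed run of length $L$ we have $X_n<\eps$, by Lemma \ref{back} and $D_m>R_0$. A removed run $I$ of length $\ell>L$ contributes at most $\eps|I|+C_0\ell^2$. So \eqref{much} provides disjoint heavy runs with lengths $\ell_i\in(L,\delta\sqrt M]$ such that $\sum\ell_i^2\ge\eps M/C_0$.

Expand $\exp(\sum\ell_i^2/\sqrt M)=\prod_i\big(1+(e^{\ell_i^2/\sqrt M}-1)\big)$, and bound the result by the sum over all families of disjoint heavy runs with lengths in this range. By the strong Markov property, the expectation of that sum is at most
\[
\Big(1+\sum_{L<\ell\le\delta\sqrt M}\big(e^{\ell^2/\sqrt M}-1\big)Ce^{-c\ell}\Big)^M
\le\exp\Big(C\sqrt M\sum_{\ell>L}\ell^2e^{(\delta-c)\ell}\Big).
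\]
Here $c$ and $C$ do not depend on $\delta$ or $L$. For $\delta<c$ and $L$ large, the bound is at most $\exp(\eps\sqrt M/(2C_0))$. Markov's inequality gives $\P_x(\nu>M)\le Ce^{-c\sqrt M}$ on $\CC$. We conclude by \eqref{nu} and Theorem \ref{TT}. \qed

\section{A chain of the third regime that is not exponential}

\subsection*{Proof of Proposition \ref{example}}

Here $\TT_5=\{3,5\}$ and $\TT_4=\emptyset$, so $\theta_5=\theta_4=\infty$. The block $\{3,5\}$ has $\pi_3=1/(2\gamma)$. Start from $\CC$ and let $\ell$ be a large integer.

While $X$ is bounded, Girsanov's theorem lets us keep $(Y_1,Y_2,Y_4)$ close to any prescribed path of bounded speed for a unit of time, with probability at least $c$. We do this $\ell$ times. We keep $Y_1$ and $Y_2$ bounded, with $a_{32}X_2\le r_3/2$ after time $1$. In each unit interval we move $Y_4$ linearly to $\ln(r_5/a_{54})-1$ if $Y_5>0$ at its start, and to $\ln(r_5/a_{54})+1$ otherwise. Then $Y_5$ stays bounded and $Y_3$ decreases linearly. So with probability at least $e^{-C\ell}$ we reach a state with $-C\ell\le y_3\le-c\ell$ and all other $y_i$ bounded.

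Restart the clock at this state, and fix a small $\eps>0$. By the Cameron--Martin formula, the following event has probability at least $\exp(-C\ell\ln^2\ell)$:
\[
|B_1|,|B_4|\le1\text{ and }\sigma_2B_2\le2\ln\ell+1\text{ on }[0,1],\qquad\sigma_2B_2\ge2\ln\ell-1\text{ on }[\eps/\ell,1].
\]
On it, $X_1\le C$ and $X_2\le C\ell^2$ on $[0,1]$. Hence $X_3\le1$ on $[0,\eps/\ell]$. Let $S$ be the time at which $J_3[0,\cdot]$ reaches $1$. On $[0,S\wedge1]$ we have $X_4\le C$. On $[\eps/\ell,S\wedge1]$ we have $X_2\ge c\ell^2$, and thus $X_3'\ge c\ell^2X_3$. Since $Y_3(\eps/\ell)\ge-C\ell$, it follows that $S<1$ and $X_3(S)\ge c\ell^2$.

Also $Y_5(S)\ge-C$. By \eqref{H}, $H_{3,5}\ge\gamma^{-1}\ln\ell-C$ on $[S,S+1]$. By \eqref{Z}, $Z^*(2)\ge c\ell^{1/\gamma}$ unless $|B(2)|>\ell$, an event of negligible probability. By stationarity,
\[
\Pi(Z^*\ge z)\ge\exp(-z^{\gamma+o(1)}).
\]
If $Z^*(x)\ge2\Delta_1t$, then \eqref{Z} shows that $P_t(x,\CC)=o(1)$, uniformly in $x$. So $d_x(t)\ge\Pi(\CC)/2$ for large $t$, which proves the inequality. Geometric ergodicity would make $\int d_x(t)\Pi(dx)$ exponentially small \cite[Theorem 2.1]{NT}. \qed

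\section{Appendix}

\subsection{Proof of Lemma \ref{path}}\label{A1}

Write $\Gamma=\Gamma(I)$, so that $\Gamma\ge|I|$. By \eqref{logs}, $Y_k\le\ln U+C\le C\Gamma$ on $I$. For $[u,v]\subset I$, with all integrals taken over $[u,v]$,
\begin{equation}\label{star}
\big|Y_k(v)-Y_k(u)-a_{k,k-1}J_{k-1}+a_{kk}J_k+a_{k,k+1}J_{k+1}\big|\le C\Gamma .
\end{equation}
In particular,
\begin{equation}\label{present}
X_k(v)\ge1\quad\Longrightarrow\quad a_{kk}J_k+a_{k,k+1}J_{k+1}\le C(J_{k-1}+\Gamma).
\end{equation}

(i) For $0\le k<n$, let $m_k(p)$ be the supremum of the numbers $m$ such that $I$ contains $p$ non-overlapping intervals, on each of which $J_k\ge m$ and $J_{k+1}\ge m$. Thus $m_0(p)=0$. We claim that
\begin{equation}\label{halve}
m_k(2p)\le C\big(m_{k-1}(p)+\Gamma\big),\qquad k\ge1 .
\end{equation}
Take $2p$ such intervals with $m>\Gamma$, and group them in consecutive pairs $[u,v]$, $[u',v']$. Since $J_k[u',v']>|I|$, we have $X_k(v'')\ge1$ for some $v''\in[u',v']$. Applying \eqref{present} on $[u,v'']$ gives $J_{k-1}[u,v']\ge cm-C\Gamma$. Also $J_k[u,v']\ge m$. This proves \eqref{halve}.

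Let $s$ be limited. In any $[u,v]\subset I$, apply \eqref{present} up to the last time at which $X_s\ge1$, if there is one. The rest of $[u,v]$ contributes at most $\Gamma$ to $J_s$. Hence
\[
J_s[u,v]\le C(J_{s-1}[u,v]+\Gamma).
\]
Cutting $I$ into $2^{s-1}$ pieces with equal $J_s$ gives $J_s(I)\le C(m_{s-1}(2^{s-1})+\Gamma)$. By \eqref{halve}, this is at most $C\Gamma$.

(ii) Use \eqref{star} for species $k+1$, and bound $a_{k+1,k+1}J_{k+1}$ by (i).

(iii) Let $t\in[l,l+1]\subset I$ and $z=C_1\eta_lG[l,t]$, with $C_1$ large. Suppose that $U\ge z$ on $[u,t]\subset[l,t]$. Then the drift in \eqref{logs} is at most $-2a$ there, and $\langle N\rangle_t-\langle N\rangle_u\le1/\eta_l$ by \eqref{QV}. Hence $U(t)\le e^{a-2a(t-u)}U(u)$. Taking $u$ as small as possible, we get in all cases
\[
U(t)\le e^{a-2a(t-l)}U(l)+C\eta_lG[l,t].
\]
In particular, $U(l+1)\le e^{-a}U(l)+C\eta_lG[l,l+1]$. Both assertions follow by iterating and summing over $l$. \qed

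\subsection{Proof of Proposition \ref{LD}}\label{A2}

Suppose that the bound fails along a sequence $R\to\infty$, with initial points depending on $R$. Let $\Lambda=\ln R$, $I=[0,\lceil A\Lambda\rceil]$ and $\zeta<\zeta'<\theta_n\delta$.

\paragraph{Step 1: choice of sample paths.} By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, outside an event of probability $o(R^{-\zeta})$ the path $B(\Lambda\cdot)/\Lambda$ lies in any given uniform neighbourhood of the compact set
\[
\Big\{\psi:\ \psi(0)=0,\ \frac12\int_0^A|\psi'|^2\le\zeta'\Big\}.
\]
The same holds on $[0,CA]$ for the Brownian motion of which $N$ is a time change. The rescaled clock is nondecreasing and $C$-Lipschitz. Moreover, $\P(\Gamma(I)>\Lambda^2)\le e^{-c\Lambda^2}$ by \eqref{eta}.

Along a subsequence we can therefore select sample paths with the following properties:
\begin{itemize}
\item $U$ reaches $R^{1+\delta}$ by time $A\Lambda$, and $\Gamma(I)\le\Lambda^2$;
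\item $B(\Lambda\cdot)/\Lambda$ converges uniformly to some $\psi$ in the above set;
\item $N(\Lambda\cdot)/\Lambda$ converges uniformly to an absolutely continuous function $\chi$.
\end{itemize}
The rest of the argument is deterministic. Put
\[
y_k^R(t)=Y_k(\Lambda t)/\Lambda,\qquad h^R(t)=\Lambda^{-1}\ln\max\Big\{R,\sup_{[0,\Lambda t]}U\Big\}.
\]
By \eqref{logs}, a subsequence of $h^R$ converges uniformly to a function $h$ satisfying $0\le h(v)-h(u)\le\int_u^v(C+|\chi'|)$ for $u\le v$. So $h$ is absolutely continuous, with $h(0)=1$ and $h(A)\ge1+\delta$.

Lemma \ref{path}(iii) and \eqref{G} give $\sup_{[0,l]}U\le C\Lambda^2(R+J_n[0,l])$ for integers $l\in I$. Since also $y_n^R\le h^R+o(1)$,
\begin{equation}\label{record}
h(t)>1\quad\Longrightarrow\quad\max_{[0,t]}y_n^R\to h(t).
\end{equation}

\paragraph{Step 2: limits of the block averages.} For $k\in\TT_n$, the function $m_k^R(t)=(H_{k,n}-W_{k,n})(\Lambda t)/\Lambda$ is bounded above, and nondecreasing by \eqref{H}. By Helly's theorem, we may assume that it converges pointwise to a nondecreasing function $m_k$ with values in $[-\infty,\infty)$. Then $H_{k,n}(\Lambda t)/\Lambda$ converges to
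\[
p_k(t)=m_k(t)+\sum\pi_i\sigma_i\psi_i(t)-\bar r_{k,n}t,\qquad\text{and }p_k\le h .
\]
For almost every $t\in(0,A)$, the functions $h$ and $\psi$ are differentiable at $t$, and each $m_k$ is either differentiable at $t$ or equal to $-\infty$ near $t$. Fix such a $t$. By monotonicity, $H_{k,n}(\Lambda t_R)/\Lambda\to p_k(t)$ whenever $t_R\to t$.

\paragraph{Step 3: the cost of increasing $h$.} Suppose that $h'(t)>0$. Then $h(u)<h(t)$ for all $u<t$, so the maximizers in \eqref{record} tend to $t$. Thus $p_n(t)=h(t)$. Let $k$ be the smallest element of $\TT_n$ such that $p_i(t)=h(t)$ for $i=k,k+2,\dots,n$. We claim that $m_k$ is constant near $t$.

For $i<n$, $H_{i,n}$ is a strict convex combination of $Y_i$ and $H_{i+2,n}$. Hence $y_k^R(t_R)\to h(t)$ whenever $t_R\to t$. If $k-2\in\TT_n$, then $y_{k-2}^R(t_R)$ tends in the same way to a limit smaller than $h(t)$. If $k-2\notin\TT_n$, then $k=2$ or $k-2$ is limited, and $J_{k-2}(I)\le C\Lambda^2$.

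In either case there are $\eps>0$ and $0<h_1<h_2$ such that, for large $R$, on the interval $I'=[\Lambda(t-\eps),\Lambda(t+\eps)]$ we have
\[
X_k\ge R^{h_2},\qquad J_{k-2}(I')\le R^{h_1}.
\]
By \eqref{star} for species $k-1$, $X_{k-1}\to0$ uniformly on $[\Lambda(t-\eps/2),\Lambda(t+\eps)]$. The claim now follows from \eqref{H}.

Since $p_k\le h$, with equality at $t$, we get $h'(t)=p_k'(t)=\sum\pi_i\sigma_i\psi_i'(t)-\bar r_{k,n}$. In particular, the block contains a noisy species. With $\theta=\theta_{k,n}$,
\[
\theta_nh'(t)\le\theta h'(t)=\theta\sum\pi_i\sigma_i\psi_i'(t)-\frac{\theta^2}2\sum\pi_i^2\sigma_i^2\le\frac12|\psi'(t)|^2 .
\]
Integrating over $[0,A]$ gives $\theta_n\delta\le\zeta'$, a contradiction. \qed

\subsection{Proof of Lemma \ref{burst}}\label{A3}

Write $H,W,\bar r$ for the quantities attached to the block $\mathcal B=\{j,j+2,\dots,n-1\}$. Let $\Lambda=\ln R$, $\lambda=\ln\Lambda$ and $I=[0,\lceil\Lambda/\bar r\rceil+2]$. The event $\Omega_0=\{\Gamma(I)\le\Lambda^2\}$ fails with probability at most $e^{-c\Lambda^2}$.

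Let $S$ be the time at which $J_{n-1}[0,\cdot]$ reaches $\eps_2R$, where $\eps_2=\eps_1/(2a_{n,n-1})$. The hypotheses of (b) imply $\sigma_n=0$, so $Y_n\le-\eps_1R/2$ on $[0,S]$. By \eqref{H}, for $i\in\mathcal B$ and $R$ large,
\begin{equation}\label{mono}
H_{i,n-1}-W_{i,n-1}\text{ decreases by at most $1$ on any subinterval of }I\cap[0,S].
\end{equation}

On $\Omega_0$, for $t\in I\cap[0,S]$ and $k\le n-2$, Lemma \ref{path}(ii) gives $J_k[0,t]\le C(\Lambda^2+J_{k+2}[0,t])$. Starting from a noisy species, the sequence $k,k+2,\dots$ meets a limited species, or meets $n$, or passes through all of $\mathcal B$, by the choice of $j$. Hence $G[0,t]\le C(\Lambda^2+J_i[0,t])$ for every $i\in\mathcal B$. Put $h(t)=\ln\sup_{[0,t]}U$. Lemma \ref{path}(iii) and $X_i(0)>\eps_0$ give
\begin{equation}\label{each}
e^{h(t)}\le C\Lambda^2\big(\Lambda^2+J_i[0,t]\big),\qquad h(t)\le\max_{[0,t]}Y_i+5\lambda\qquad(i\in\mathcal B).
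\end{equation}

\paragraph{Step 1: the species of the block rise together.} Let
\[
\Omega_1=\{|W(t)-\bar rt|\le\lambda\text{ for all }t\le\Lambda/\bar r\}.
\]
Reversing the drift of $W$ by the Cameron--Martin formula gives
\[
\P(\Omega_1)\ge c\exp(-\theta\Lambda-C\lambda-C\Lambda/\lambda^2)=R^{-\theta-o(1)} .
\]
We claim that, on $\Omega_0\cap\Omega_1$,
\begin{equation}\label{tight}
h-H\le C\lambda\quad\text{on }[0,S\wedge(\Lambda/\bar r)].
\end{equation}
Let $t$ maximize $h-H$ on this interval. By \eqref{mono}, for $u\le t$,
\begin{equation}\label{slope}
h(u)\le h(t)-\big(H(t)-H(u)\big)\le h(t)-\bar r(t-u)+3\lambda .
\end{equation}
Let $t_j$ maximize $Y_j$ on $[0,t]$, and successively let $t_{i+2}$ maximize $Y_{i+2}$ on $[0,t_i]$. By \eqref{each} and $Y_i\le h+C$, we have $Y_i(t_i)\ge h(t)-C\lambda$ for all $i\in\mathcal B$. Then \eqref{slope} gives $t-t_i\le C\lambda$.

We now show, for $i=n-1,n-3,\dots,j$ in turn, that $Y_i,Y_{i+2},\dots,Y_{n-1}$ all exceed $h(t)-C\lambda$ on $[t_i,t]$. At time $t_i$ this holds by the bound on $Y_i(t_i)$ and the preceding case, since $t_{i+2}\le t_i$. On $[t_i,t]$, $W_{i,n-1}$ decreases by at most $C\lambda$: it is linear if $i>j$, and we use $\Omega_1$ if $i=j$. By \eqref{mono}, $H_{i,n-1}\ge h(t)-C\lambda$ on $[t_i,t]$. Each term of this average is at most $h(t)+C$, so each is at least $h(t)-C\lambda$, with a larger $C$. The case $i=j$ proves \eqref{tight}.

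Let $S_1$ be the time at which $U$ reaches $R/\Lambda^2$. Up to time $S_1\wedge(\Lambda/\bar r)$ we have $J_{n-1}\le CR/\Lambda$, so this time precedes $S$. On $\Omega_1$ we must have $S_1\le\Lambda/\bar r$. Otherwise \eqref{mono} would give $H(\Lambda/\bar r)\ge\Lambda-\lambda-C$, while $\ln U\le\Lambda-2\lambda$. By \eqref{tight}, there is $C_1$ such that the $\mathcal F_{S_1}$-measurable event
\[
\{S_1\le\Lambda/\bar r,\ H(S_1)\ge\Lambda-C_1\lambda\}
\]
has probability at least $R^{-\theta-o(1)}$.

\paragraph{Step 2: gaining the logarithmic factor.} Put $u=\Lambda^{\eps/2-1}$. Independently of $\mathcal F_{S_1}$, the event $W(S_1+u)-W(S_1)\ge(C_1+4)\lambda$ has probability at least $\exp(-C\lambda^2/u)=R^{-o(1)}$. Suppose that both events and $\Omega_0$ occur.

If $S>S_1+u$, then $H(S_1+u)\ge\Lambda+4\lambda-1$. But \eqref{each} with $i=n-1$ gives $U(S_1+u)\le C\Lambda^2R$, a contradiction. So $J_{n-1}[S_1,S_1+u]\ge\eps_2R/2$. Therefore, with probability at least $R^{-\theta-o(1)}$, the density $X_{n-1}$ reaches
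\[
z=\eps_2R\Lambda^{1-\eps/2}/2
\]
before time $\Lambda/\bar r+1$.

\paragraph{Step 3: return to $K$.} Species $n-1$ and $n$ are not limited, so $\ln Q_{n-2}$ has drift at least $-C$. Its diffusion coefficient is bounded. After the hitting time of Step 2, $Q_{n-2}$ therefore stays above $cz$ for a unit of time with conditional probability at least $1/2$.

By \eqref{mom} and \eqref{ret}, outside an event of probability $Ce^{-c\Lambda^2}$, the process visits $K$ during $[\Lambda/\bar r+2,\Lambda^2]$ and $|B|\le R$ on $[0,\Lambda^2]$. At such a visit, \eqref{Z} gives
\[
Z_n\ge Z_{n-1}-C\ge cz\ge R\Lambda^{1-\eps}.
\]
The process has then hit $E_R$. \qed

\subsection{Proof of Lemma \ref{back}}\label{A4}

Let $s<n$ be the highest limited species. No noisy species lies in $\TT_n\cup\TT_{n-1}$. So the species above $s$ are not noisy, and for every noisy $k$ the sequence $k,k+2,\dots$ meets a limited species.

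For $1\le p\le n$, put $t_p=\tau_{m-b^p\ell}$ and $I_p=[t_p,\tau_m]$. These runs are not heavy, so
\[
b^p\ell\le|I_p|\le\Gamma(I_p)\le Ab^p\ell .
\]
Let $u\in I_0$ satisfy $X_n(u)\ge\eps$. Since $N^s=0$, \eqref{logs} on $[t_p,u]$ and Lemma \ref{path}(i) give, for $k\le s$,
\[
\ln Q_k(t_p)\ge\ln Q_s(t_p)\ge\ln(c_n\eps)-CJ_s(I_p)\ge-Cb^p\ell,
\]
with $C$ independent of $b$. For $p<n$, \eqref{logs} on $I'=[t_{p+1},t_p]$ gives
\[
\ln Q_k(t_p)\le\ln u_0+CJ_k(I')-4a|I'|+a|I_{p+1}| .
\]
Now $|I'|\ge(1-A/b)|I_{p+1}|$ and $b^p\ell\le|I_{p+1}|/b$. For $b$ large, it follows that $J_k(I')\ge c|I'|$. So each species $k\le s$ has density at least $c$ somewhere in each interval $[t_{p+1},t_p]$.

For $s<k<n$ we have $N^k=0$, $Q_k(t_1)\le u_0$, $Q_k(u)\ge c_n\eps$ and $u-t_1\ge(b-1)\ell$. For $b$ large, \eqref{logs} shows that $X_k\ge c$ somewhere in $[t_1,u]$. We now fix $b$.

For $k<s$, apply Lemma \ref{path}(ii) from a time in $[t_{p+1},t_p]$ at which $X_{k+1}\ge c$. This gives
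\[
J_k(I_p)\le C\big(\ell+J_{k+2}(I_{p+1})\big).
\]
From a noisy species, at most $(n-2)/2$ such steps lead to a limited one, to which Lemma \ref{path}(i) applies. Hence $G(I_1)\le C\ell$, and Lemma \ref{path}(iii) gives $J_n(I_0)\le C\ell^2$.

Finally, $U\le e^{C\ell}$ on $I_2$, and every species has density at least $c$ somewhere in $I_2$. By \eqref{star}, $|Y(\tau_m)|\le e^{C\ell}$, which gives the bound on $D_m$. \qed

\end{document}
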